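\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[noend]{algorithmic}
\usepackage{tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{invariant}{Invariant}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\arc}[1]{\overrightarrow{#1}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\Tight}{\mathrm{Tight}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}

\title{Adaptive Out-Orientations with Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chekuri, Christiansen, Holm, van der Hoog, Quanrud, Rotenberg and Schwiegelshohn on orienting a fully-dynamic graph whose arboricity $\alpha$ changes over time. A deterministic algorithm can keep all out-degrees at $\Oh(\alpha)$ in $\Oh(\log^3 n\log\alpha)$ worst-case and $\Oh(\log^2 n\log\alpha)$ amortised time per update. For out-degree $\Oh(\alpha+\log n)$, both times are smaller by a factor $\log n$. In $\Oh(\eps^{-6}\log^3 n\log\alpha)$ worst-case time, one can maintain a $(1+\eps)$-approximate densest subgraph, as well as an orientation of out-degree $(1+\eps)\alpha+2$.

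We derive these bounds from one algorithm. Each arc records a rounded out-degree of its tail, and each vertex has a quota on the number of outdated records. The algorithm does only the work needed to meet the quotas. Its correctness can be checked one step at a time, and a single count gives both the worst-case and the amortised running time.
\end{abstract}

\section{Introduction}

Suppose that edges are inserted into and deleted from a graph, and that we must keep every edge directed so that no vertex has many out-edges. The best achievable out-degree is governed by the maximum subgraph density $\rho$, or almost equivalently by the arboricity $\alpha$. A good orientation therefore gives an estimate of the density. It also lets each vertex keep track of its neighbourhood while talking only to its few out-neighbours, which is the basis of dynamic algorithms for matching and colouring. For these uses the orientation should be stored explicitly, should change little per update, and should adapt to the \emph{current} density.

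Chekuri et al.~\cite{CCH} achieved all of this deterministically, with polylogarithmic worst-case update time. The main difficulty is that a vertex cannot afford to tell its neighbours about every change in its out-degree, so decisions are made on outdated information. Their proof develops a basic algorithm, then a round-robin algorithm for the worst-case bounds, and then a third algorithm for the amortised bounds. For the last two, it must bound how far the stored information can drift over time. This leads us to ask:

\begin{question}
Can outdated information be controlled by an invariant of the current state, so that one algorithm and one analysis give all of these bounds?
\end{question}

\subsection{Our Contribution}

We show that it can, and obtain a new proof of the following theorem. The \emph{recourse} of an algorithm is the worst-case number of edges it re-orients in an update.

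\begin{theorem}[Chekuri et al.~\cite{CCH}]\label{thm:main}
Let $0<\eps\le1$, and let $G$ be an initially empty, fully-dynamic graph on $n$ vertices with current maximum subgraph density $\rho$. Each of the following can be maintained deterministically.
\begin{enumerate}
\item An explicit orientation of out-degree $\Oh(\rho+\log n)$, in $\Oh(\log^2 n\log\rho)$ worst-case time per update. The amortised time and the recourse are $\Oh(\log n\log\rho)$.
\item An explicit orientation of out-degree at most $(2+\eps)\rho$, in $\Oh(\eps^{-6}\log^3 n\log\rho)$ worst-case time per update. The amortised time and the recourse are $\Oh(\eps^{-4}\log^2 n\log\rho)$.
\item A number $\tilde\rho$ with $\rho/(1+\eps)\le\tilde\rho\le\rho$, within the time bounds of part~2. On request, a subgraph of density at least $\tilde\rho$ is listed in time linear in its size.
\item An explicit orientation of out-degree at most $(1+\eps)\rho+2$, in $\Oh(\eps^{-6}\log^3 n\log\rho)$ worst-case time per update.
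\end{enumerate}
\end{theorem}

Since $\rho\le\alpha$, every upper bound on out-degree, time and recourse also holds with $\alpha$ in place of $\rho$. Taking $\eps=1$ in part~2 gives out-degree $\Oh(\alpha)$. Thus the theorem contains the five orientation results listed in \cite[Section~1.1]{CCH}, together with the results on densest subgraphs.

Parts 1--3 are proved from first principles. Part~4 additionally uses two standard facts about dynamic forests. Its formal statement in \cite{CCH} has no recourse bound, and we obtain $\Oh(\eps^{-4}\log^3 n\log\rho)$. Table~\ref{tab:compare} shows where the proof becomes shorter.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\textwidth}{l|X|X}
\textbf{Task} & \textbf{In \cite{CCH}} & \textbf{Here}\\ \hline\hline
Small out-degrees & Two local conditions, and a thresholded variant for use during updates & No special treatment\\ \hline
Outdated information & Round-robin schedule, with lemmas comparing degrees at different times & A quota, preserved by every step\\ \hline
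Amortised time & A separate algorithm, analysed with fractional credits & The same algorithm and the same count as for the worst case\\ \hline
Finding an in-arc to flip & Sorted bucket lists with a moving pointer & One array lookup
\end{tabularx}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\subparagraph{Related work on dynamic orientations}
The problem goes back to Brodal and Fagerberg~\cite{BF}, who assume a fixed bound on the arboricity. In that setting, Berglin and Brodal~\cite{BB} give a simple worst-case algorithm with an additive $\Oh(\log n)$ term in the out-degree, and the amortised bounds have recently been improved considerably~\cite{HW,LL,IL}. Adaptive algorithms before \cite{CCH} were amortised~\cite{HNW}, had update time polynomial in $\alpha$~\cite{KKPS,CR}, or kept the orientation only implicitly~\cite{SW}. Recent work~\cite{MNS} still lists $\Oh(\log^3 n)$ as the best worst-case update time for constant out-degree. An implementation of the round-robin algorithm of \cite{CCH} is described in~\cite{GHR}.

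Besides \cite{CCH}, the closest work is its precursor by Chekuri and Quanrud~\cite{CQ}, who already have amortised and worst-case guarantees in one data structure. They store two degree labels per arc, design an amortised algorithm, modify it for the worst case, and then treat small and large arboricity separately. They also state linear space and amortised bounds without the factor $\log\rho$. These two features are not part of Theorem~\ref{thm:main}, and we do not claim them.

\section{Notation and overview of techniques}

The graph $G=(V,E)$ is simple and has a fixed set of $n\ge2$ vertices. The \emph{density} of a subgraph $J$ is $|E(J)|/|V(J)|$, and $\rho$ is the largest density of a subgraph. The \emph{arboricity} $\alpha$ is the maximum of $\lceil|E(J)|/(|V(J)|-1)\rceil$ over subgraphs with at least two vertices. Hence $\rho\le\alpha$, and $\rho\ge1/2$ whenever $G$ has an edge. In running times, $\log\rho$ stands for $\log(2+\rho)$. During an update, $G$ includes the edge being updated, which affects $\rho$ by at most $1/2$. We work on a word RAM. The record of an updated edge is found in a search tree in $\Oh(\log n)$ time, which is within all our bounds.

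Fix a positive integer $b$. Each edge $\{u,v\}$ carries non-negative integer \emph{weights} $x(u,v)$ and $x(v,u)$, whose sum is $b$ between updates. One may think of $b$ parallel copies, of which $x(u,v)$ point from $u$ to $v$. We insert or delete an edge by $b$ \emph{unit updates}, each of which changes this sum by one.

We say that $\arc{uv}$ is an \emph{arc} if $x(u,v)>0$. The \emph{load} of $u$ is $d(u)=\sum_v x(u,v)$, and $\Delta$ is the largest load. Note that $u$ has at most $d(u)$ out-arcs. Between updates, the weight of the edges inside a set $S$ is at most the total load of $S$, so
\begin{equation}\label{eq:dual}
b\rho\le\Delta .
\end{equation}

\paragraph{Local conditions and previous work.}
If no arc leads to a vertex of much smaller load, then $\Delta$ is close to $b\rho$. Kopelowitz et al.~\cite{KKPS} maintain a condition of this kind by flipping paths. Sawlani and Wang~\cite{SW} duplicate edges to absorb the additive error, and spread the cost of informing neighbours over many updates. Multiplicative slack, which makes the condition adaptive, and lazily updated labels on arcs are due to \cite{CQ,CCH}. We use all of these ideas, and Section~\ref{sec:struc} is a version of the counting argument found in these papers. Our integer levels are also in the spirit of \cite{BHNT} and of push--relabel algorithms~\cite{GT}. To our knowledge, the quota invariant below and the analysis it allows are new.

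\paragraph{Our key idea.}
We round loads to \emph{levels} and label each arc with the level of its tail. When a vertex moves up a level, all of its labels become too low by one. They need not be repaired at once, only before the vertex moves up again. So we allow a number of low labels proportional to the distance from the load to the next level, and treat high labels symmetrically. This quota is large enough just after a level change. It moves only slightly when the load changes by one, and it has run out by the time the next level change is due.

\subsection{Parameterisation of the Algorithm}

Given $0<\delta\le1$, put
\[
r=1+\lceil\delta^{-1}\log_2 n\rceil,\qquad K=\lceil 3r/\delta\rceil=\Oh(\delta^{-2}\log n).
\]
Then $(1+\delta)^r>n$. We will take either $b=1$ or $b=K$. Define thresholds $t_j$ and widths $w_j$ by
\[
t_0=0,\qquad w_j=1+\lfloor t_j/K\rfloor,\qquad t_{j+1}=t_j+w_j .
\]
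The widths are non-decreasing and satisfy $t_j/K<w_j\le1+t_j/K$. Therefore
\begin{equation}\label{eq:levels}
t_{j+1}<2Kw_j,\qquad t_{j+K}\ge 2t_j,\qquad t_{j+1}+K\le(1+1/K)(t_j+K).
\end{equation}
The \emph{level} $h(u)$ is the index $j$ with $t_j\le d(u)<t_{j+1}$, and $H$ is the largest level of a vertex. The numbers of increments and of decrements of $d(u)$ that would take $u$ out of its level are
\[
\up(u)=t_{h(u)+1}-d(u)\ge1,\qquad \down(u)=d(u)-t_{h(u)}+1\ge1 .
\]

Every arc has an integer \emph{label} $\ell(\arc{uv})$. Let $\Low(u)$ and $\High(u)$ be the sets of out-arcs of $u$ labelled $h(u)-1$ and $h(u)+1$, respectively. Let $\Tight(v)$ be the set of in-arcs of $v$ labelled $h(v)+2$. We maintain the following.

\begin{invariant}[Labels]\label{inv:label}
Every arc $\arc{uv}$ satisfies $|\ell(\arc{uv})-h(u)|\le1$ and $\ell(\arc{uv})\le h(v)+2$.
\end{invariant}

\begin{invariant}[Quotas]\label{inv:quota}
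Every vertex $u$ satisfies $|\Low(u)|\le2K\cdot\up(u)$ and $|\High(u)|\le2K\cdot\down(u)$.
\end{invariant}

The first invariant keeps the loads small, and the second keeps the updates fast.

\section{A Structural Theorem}\label{sec:struc}

Let $S_j=\{v\in V: h(v)\ge j\}$, so that $S_j=V$ for $j\le0$. For $0\le j\le H$, define
\[
D_j=\frac{t_j|S_j|}{|S_{j-3}|},\qquad D=\max_{0\le j\le H}D_j .
\]
Invariant~\ref{inv:label} implies $h(v)\ge h(u)-3$ for every arc $\arc{uv}$. The edges that carry an arc with tail in $S_j$ therefore form a subgraph $G_j$ on the vertex set $S_{j-3}$.

\begin{theorem}\label{thm:struc}
Suppose that Invariant~\ref{inv:label} holds and that every edge has total weight at most $b$. Then each $G_j$ has density at least $D_j/b$. In particular $D\le b\rho$. Moreover,
\[
\Delta\le(1+5\delta)D+2\delta K .
\]
\end{theorem}

\begin{proof}
The edges of $G_j$ carry the whole load of $S_j$, which is at least $t_j|S_j|$. So there are at least $t_j|S_j|/b$ of them, which proves the first claim.

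Consider the non-empty sets $S_H\subseteq S_{H-3}\subseteq\dots\subseteq S_{H-3r}$. Since $(1+\delta)^r>n$, some $j$ with $H-3r<j\le H$ has $|S_{j-3}|\le(1+\delta)|S_j|$. If $j$ is negative then $0$ has the same properties, so assume $j\ge0$. Then $t_j\le(1+\delta)D$. Applying the last inequality of \eqref{eq:levels} at most $3r$ times gives
\[
\Delta+K<t_{H+1}+K\le(1+1/K)^{3r}(t_j+K)\le e^{\delta}\bigl((1+\delta)D+K\bigr).
\]
Finally, $e^\delta\le1+2\delta$ and $(1+2\delta)(1+\delta)\le1+5\delta$.
\end{proof}

\begin{corollary}\label{cor:height}
Under the same hypotheses, if $b\le K$, then $\Delta\le6b\rho+2K$ and $H=\Oh(K\log\rho)$.
\end{corollary}

\begin{proof}
The first bound follows from $\delta\le1$ and $D\le b\rho$. It gives $t_H\le K(6\rho+2)$. On the other hand $t_K\ge K$, and by \eqref{eq:levels} the thresholds at least double every $K$ levels.
\end{proof}

\begin{corollary}\label{cor:eps}
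Let $\delta=\eps/24$ and $b=K$. If Invariant~\ref{inv:label} holds, then between updates
\[
D\le b\rho\le\Delta\le(1+\eps/2)D .
\]
\end{corollary}

\begin{proof}
Only the last inequality is new. If $G$ has no edges, all terms are zero. Otherwise $\rho\ge1/2$, so \eqref{eq:dual} gives $K=b\le2\Delta$. Theorem~\ref{thm:struc} then yields $(1-4\delta)\Delta\le(1+5\delta)D$, and $1+5\delta\le(1-4\delta)(1+12\delta)$ because $\delta\le1/16$.
\end{proof}

\section{One Algorithm for Maintaining the Invariants}\label{sec:alg}

For each vertex $u$ we store:
\begin{itemize}
\item[(a)] the numbers $d(u)$ and $h(u)$, and
\item[(b)] an array indexed by $j=0,\dots,h(u)+2$. Entry $j$ holds $t_j$ and points to two doubly linked lists, with their sizes: the out-arcs and the in-arcs of $u$ labelled $j$.
\end{itemize}
Thus $\Low(u)$, $\High(u)$ and $\Tight(u)$ are found by one lookup each, and a change of level moves no arcs. With standard resizable arrays, every step below takes $\Oh(1)$ worst-case time. As $h(u)\le d(u)$, the space is $\Oh(n+b|E|)$.

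Weights are changed by three primitives, \emph{none of which changes the stored loads or levels}:
\begin{itemize}
\item Add$(\arc{uv})$ increments $x(u,v)$. If this creates the arc, its label is set to $h(u)$.
\item Remove$(\arc{uv})$ decrements $x(u,v)$. If the weight becomes zero, the arc disappears.
\item Flip$(\arc{uv})$ performs Remove$(\arc{uv})$ and Add$(\arc{vu})$.
\end{itemize}
For a unit insertion, name the endpoints so that $h(u)\le h(v)$, and call Add$(\arc{uv})$ and then Raise$(u)$. For a unit deletion, take an arc $\arc{uv}$ on the edge, and call Remove$(\arc{uv})$ and then Lower$(u)$.

\noindent
\begin{minipage}[t]{.48\textwidth}
\begin{algorithm}[H]
\caption{Raise$(u)$}
\begin{algorithmic}
\WHILE{$|\Low(u)|>2K(\up(u)-1)$}
  \STATE take any $\arc{uv}\in\Low(u)$
  \IF{$h(v)<h(u)$}
    \STATE Flip$(\arc{uv})$; Raise$(v)$; \textbf{return}
  \ENDIF
  \STATE $\ell(\arc{uv})\gets h(u)$
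\ENDWHILE
\STATE $d(u)\gets d(u)+1$, updating $h(u)$
\end{algorithmic}
\end{algorithm}
\end{minipage}\hfill
\begin{minipage}[t]{.48\textwidth}
\begin{algorithm}[H]
\caption{Lower$(u)$}
\begin{algorithmic}
\IF{there is an arc $\arc{vu}\in\Tight(u)$}
  \STATE Flip$(\arc{vu})$; Lower$(v)$; \textbf{return}
\ENDIF
\WHILE{$|\High(u)|>2K(\down(u)-1)$}
  \STATE take any $\arc{uv}\in\High(u)$
  \STATE $\ell(\arc{uv})\gets h(u)$
\ENDWHILE
\STATE $d(u)\gets d(u)-1$, updating $h(u)$
\end{algorithmic}
\end{algorithm}
\end{minipage}

\bigskip

\begin{theorem}\label{thm:alg}
Let $b\le K$. The algorithm maintains Invariants~\ref{inv:label} and~\ref{inv:quota}. An update to $G$ takes $\Oh(bK^2\log\rho)$ worst-case time and $\Oh(bK\log\rho)$ amortised time, and makes $\Oh(bK\log\rho)$ calls to Add and Remove in the worst case.
\end{theorem}

\begin{proof}
Consider one unit update. When Raise$(u)$ is called, the true load of $u$ is one more than its stored load, and all other stored loads are correct. This is clear for the first call, and each flip passes the surplus to the vertex of the next call. In the same way, Lower passes on a deficit of one. Only the last call reaches its final line, and that line makes all stored loads correct. Throughout the proof we read the invariants with the \emph{stored} loads and levels. They hold for the empty graph.

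\subparagraph{Correctness before the final line.}
Here no level changes. Removing an arc cannot violate an invariant. The only other relevant step gives a new or existing arc $\arc{uv}$ the label $h(u)$. Such an arc is in neither $\Low(u)$ nor $\High(u)$, so we need only check that $h(u)\le h(v)+2$.
\begin{itemize}
\item For the arc of a unit insertion, and for arcs created or relabelled in Raise, the algorithm has just checked that the level of the tail is at most that of the head.
\item When Lower$(u)$ flips $\arc{vu}\in\Tight(u)$, Invariant~\ref{inv:label} gives $h(v)\ge\ell(\arc{vu})-1=h(u)+1$.
\item When Lower$(u)$ relabels $\arc{uv}$, the old label was $h(u)+1\le h(v)+2$.
\end{itemize}

\subparagraph{Correctness of the final line.}
Only conditions involving $u$ are affected. If $u$ stays in its level, one of its quotas grows. The other shrinks by $2K$, and the loop has just ensured that the smaller quota is met.

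Suppose that Raise moves $u$ from level $j-1$ to level $j$. Then $\up(u)$ was $1$, so the loop ended with $\Low(u)$ empty, and all out-arcs of $u$ are labelled $j-1$ or $j$. After the move these labels are valid, $\High(u)$ is empty, and $\up(u)=w_j$. By \eqref{eq:levels},
\[
|\Low(u)|\le d(u)<t_{j+1}<2Kw_j=2K\cdot\up(u).
\]
The condition on the in-arcs of $u$ only becomes weaker.

Suppose that Lower moves $u$ from level $j+1$ to level $j$. Then $\down(u)$ was $1$, so the loop ended with $\High(u)$ empty, and all out-arcs of $u$ are labelled $j$ or $j+1$. After the move these labels are valid, $\Low(u)$ is empty, and $\down(u)=w_j$. As above, $|\High(u)|\le d(u)<2K\cdot\down(u)$. Since $\Tight(u)$ was empty, every in-arc of $u$ has label at most $j+2$, as required.

\subparagraph{Recursive depth.}
Raise recurses to a strictly lower level. Lower recurses to a strictly higher level, by the second item above. So a unit update makes at most $H+1$ calls and at most $H$ flips, where $H$ is measured just before the unit update. By Corollary~\ref{cor:height}, $H=\Oh(K\log\rho)$.

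\subparagraph{Time spent.}
It remains to count relabellings. A \emph{phase} of $u$ is a maximal period during which the stored value $d(u)$ is constant. It may span many updates. Within a phase, every label given to an out-arc of $u$ equals $h(u)$, so $\Low(u)$ and $\High(u)$ only shrink. The set $\Low(u)$ starts within its quota, and Raise relabels an arc from it only while its size exceeds the quota minus $2K$. The same holds for $\High(u)$ and Lower. Hence
\begin{center}
\emph{in each phase of $u$, at most $4K$ out-arcs of $u$ are relabelled.}
\end{center}
The loop of any call runs within one phase of its vertex. So a unit update takes $\Oh(K(H+1))$ time in the worst case.

For the amortised bound, note that no out-arc of a vertex is relabelled in its first phase, since both sets start empty. Each unit update starts exactly one new phase, and we charge it for the at most $4K$ relabellings of that phase. So a unit update takes $\Oh(K+H)$ amortised time. Multiplying by $b$ completes the proof.
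\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Take $\delta=1$ and $b=1$, so that $K=\Oh(\log n)$ and the arcs form an orientation of $G$. Its out-degree is at most $6\rho+2K$ by Corollary~\ref{cor:height}. Theorem~\ref{thm:alg} bounds the time and the recourse.
\end{proof}

\section{Obtaining \texorpdfstring{$(1+\eps)$}{(1+eps)} Approximations}

From now on $\delta=\eps/24$ and $b=K=\Oh(\eps^{-2}\log n)$. By Theorem~\ref{thm:alg}, an update takes $\Oh(\eps^{-6}\log^3n\log\rho)$ worst-case time and $\Oh(\eps^{-4}\log^2n\log\rho)$ amortised time. It changes the weights of $\Oh(\eps^{-4}\log^2n\log\rho)$ edges. By Corollary~\ref{cor:eps}, $\Delta\le(1+\eps/2)b\rho$ between updates.

\subsection*{Densest Subgraph}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Keep the vertices of each level in a doubly linked list, with its size. A unit update moves at most one vertex, to an adjacent level, so these lists and $H$ cost $\Oh(1)$ time to maintain. After each update to $G$, scan the levels from $H$ downwards in $\Oh(H+1)$ time. The scan computes all sizes $|S_j|$, an index $j$ with $D_j=D$, and the list of non-empty levels.

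Set $\tilde\rho=D/b$. Corollary~\ref{cor:eps} gives $\rho/(1+\eps)\le\tilde\rho\le\rho$, and $G_j$ has density at least $\tilde\rho$ by Theorem~\ref{thm:struc}. We list its vertices from the non-empty levels that are at least $j-3$. We list its edges from the three out-lists of each vertex of $S_j$, meeting each edge at most twice.
\end{proof}

\subsection*{Minimum Out-orientation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Direct each edge along its heavier arc, breaking ties by a fixed order on $V$. Each out-edge of $u$ then contributes at least $b/2$ to $d(u)$, so the out-degree is at most $2\Delta/b\le(2+\eps)\rho$. An edge is re-oriented only when its weights change.
\end{proof}

To avoid the factor $2$ we use the rounding idea of Christiansen and Rotenberg~\cite{CR}, as is also done in \cite{CCH}: shift weight around cycles until the edges that are far from integral form a forest. We give the argument in full. It uses two deterministic data structures for a forest on $n$ vertices.

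\begin{fact}[Top trees~\cite{AHLT}]\label{fact:top}
Let each edge of a forest have one integer weight per direction. Each of the following takes $\Oh(\log n)$ worst-case time: linking an edge; cutting an edge and returning its weights; testing connectivity; finding an edge of least forward weight on the path from $u$ to $v$, with that weight; and moving a given amount from the forward to the backward weight of every edge on that path.
\end{fact}

This is the usual path augmentation of top trees. A cluster stores a pending shift, and a lightest edge in each direction, for the path between its boundary vertices. These fields are updated in constant time per join or split.

\begin{fact}[{\cite[Section~2]{CR}, from the heavy paths of \cite{ST}}]\label{fact:two}
An explicit orientation of a forest with out-degree at most $2$ can be maintained in $\Oh(\log n)$ worst-case time per link or cut.
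\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 4]
We keep a forest $F\subseteq E$ in both data structures. Between updates, every edge of $F$ has both weights positive, and every other edge has a weight that is at most $1$. The weights of the edges of $F$ are stored only in the top tree.

The algorithm of Section~\ref{sec:alg} accesses the values of the weights only inside Add and Remove. Just before such an access, we mark the edge and, if it is in $F$, cut it and retrieve its weights. After the $b$ unit updates, we process and unmark each marked edge $e$ that is still in $G$. If $e$ has a weight at most $1$, we leave it outside $F$. Otherwise, if its endpoints lie in different trees, we link it.

In the remaining case $e$ closes a cycle with a path in $F$, and all weights on this cycle are positive. Choose a direction around the cycle, and let $f$ be a cycle edge of least forward weight $\mu$. Move $\mu-1$ from the forward to the backward weight of every cycle edge, and replace $F$ by the forest $F+e-f$. The edge $f$ now has forward weight $1$, so it may stay outside $F$. Every vertex of the cycle loses $\mu-1$ on one out-arc and gains $\mu-1$ on another, and all weights on the cycle remain positive. So the loads, the arcs and the labels are unchanged, and both invariants still hold.

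Orient $F$ by Fact~\ref{fact:two}, and direct every other edge along its arc of weight at least $b-1$. Since $b-1\ge1/\delta$, every out-degree is at most
\[
\frac{\Delta}{b-1}+2\le(1+\eps/2)(1+\eps/24)\rho+2\le(1+\eps)\rho+2 .
\]
Each marked edge causes $\Oh(1)$ operations of Facts~\ref{fact:top} and~\ref{fact:two}. The additional time and the recourse are therefore $\Oh(\eps^{-4}\log^3n\log\rho)$, which is within the claimed update time.
\end{proof}

\section{Applications}

The reductions in \cite[Section~8]{CCH} for maximal matching, colouring, matrix--vector products and forest decompositions depend only on the out-degree, update time and recourse of an explicit orientation. They can therefore be run unchanged on the algorithms of Theorem~\ref{thm:main}, parts 1 and~2, and we do not repeat them.

\begin{thebibliography}{99}\small

\bibitem{AHLT} S.~Alstrup, J.~Holm, K.~de Lichtenberg, and M.~Thorup. Maintaining information in fully dynamic trees with top trees. \emph{ACM Transactions on Algorithms}, 1(2):243--264, 2005.

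\bibitem{BB} E.~Berglin and G.~S. Brodal. A simple greedy algorithm for dynamic graph orientation. In \emph{ISAAC}, 2017.

\bibitem{BHNT} S.~Bhattacharya, M.~Henzinger, D.~Nanongkai, and C.~E. Tsourakakis. Space- and time-efficient algorithm for maintaining dense subgraphs on one-pass dynamic streams. In \emph{STOC}, 2015.

\bibitem{BF} G.~S. Brodal and R.~Fagerberg. Dynamic representations of sparse graphs. In \emph{WADS}, 1999.

\bibitem{CCH} C.~Chekuri, A.~B. Christiansen, J.~Holm, I.~van der Hoog, K.~Quanrud, E.~Rotenberg, and C.~Schwiegelshohn. Adaptive out-orientations with applications. In \emph{SODA}, 2024. Section numbers refer to arXiv:2310.18146.

\bibitem{CQ} C.~Chekuri and K.~Quanrud. $(1-\epsilon)$-approximate fully dynamic densest subgraph: linear space and faster update time. arXiv:2210.02611, 2022.

\bibitem{CR} A.~B.~G. Christiansen and E.~Rotenberg. Fully-dynamic $\alpha+2$ arboricity decompositions and implicit colouring. In \emph{ICALP}, 2022. Section numbers refer to arXiv:2203.06039.

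\bibitem{GT} A.~V. Goldberg and R.~E. Tarjan. A new approach to the maximum-flow problem. \emph{Journal of the ACM}, 35(4):921--940, 1988.

\bibitem{GHR} E.~Grossmann, H.~Reinst\"adtler, E.~Rotenberg, C.~Schulz, I.~van der Hoog, and J.~Vlieghe. From theory to practice: engineering approximation algorithms for dynamic orientation. In \emph{ESA}, 2025. arXiv:2504.16720.

\bibitem{HNW} M.~Henzinger, S.~Neumann, and A.~Wiese. Explicit and implicit dynamic coloring of graphs with bounded arboricity. Preprint, 2020.

\bibitem{HW} S.~Hiken and N.~Wein. Dynamic edge orientation on low-arboricity graphs: breaking the $\log n$ barrier. arXiv:2611.10161, 2026.

\bibitem{KKPS} T.~Kopelowitz, R.~Krauthgamer, E.~Porat, and S.~Solomon. Orienting fully dynamic graphs with worst-case time bounds. In \emph{ICALP}, 2014.

\bibitem{MNS} G.~Marques Domingues, M.~H. Nguyen, and S.~Solomon. Dynamic edge orientation via random walks: from trees to outerplanar graphs and beyond. arXiv:2608.24776, 2026.

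\bibitem{SW} S.~Sawlani and J.~Wang. Near-optimal fully dynamic densest subgraph. In \emph{STOC}, 2020.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\bibitem{LL} Dynamic graph orientation in $O(\log\log n)$ amortized time. Preprint, arXiv:2612.09982, 2026.

\bibitem{IL} Dynamic edge orientation in iterated logarithmic time. Preprint, arXiv:2612.13679, 2026.

\end{thebibliography}

\end{document}
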